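\documentclass[twocolumn,amsfonts,amssymb,amsmath]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mse}{\mathrm{mse}}
\newcommand{\finish}{\hfill$\square$\medskip}

\begin{document}

\title{How many different time delays does a noisy multiscale signal need?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nearest neighbor state reconstruction is analyzed for noisy sums of $K$ independent chaotic signals with widely separated time scales. For typical observables of flows that preserve smooth measures in dimensions $d_1,\dots,d_K$, exactly $(d_1+1)\cdots(d_K+1)$ different time delays are needed for the error to vanish with the noise. A fixed delay fails, whatever its value, unless the number of coordinates is at least of order $\Lambda^{2d_K/(2d_K+1)}$, where $\Lambda$ is the ratio of the slowest to the fastest time scale. This exponent is sharp for two components when the fast one has summable correlations. A nearest neighbor forecasting measure is proved to select successful delays. The sum of two Lorenz signals, for which twelve different delays suffice, serves as a case study.
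\end{abstract}

\maketitle

Much of nonlinear time series analysis begins by replacing an unobserved state with a vector of $m$ delayed measurements. For exact data from a $d$-dimensional system, $m>2d$ typically recovers every state \cite{takens,syc}, and $m>d$ recovers almost every state \cite{bgs}. Measurement noise makes the placement of the delays important. The usual practice is to take multiples of one fixed delay, chosen by mutual information \cite{fs}, and to increase $m$ until false nearest neighbors disappear \cite{kba}. Garcia and Almeida \cite{ga} instead chose a different delay for each coordinate with a nearest neighbor measure, and found numerically that this unfolds the Lorenz attractor more efficiently. Judd and Mees \cite{jm} had advocated unequal delays for signals with several time scales, and there are now many selection methods \cite{pecora,uzal,kraemer,tan}. Their advantage over a fixed delay rests on examples and heuristic arguments.

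The available theory leaves three gaps. The first is that the embedding theorems concern exact data. So does the recent analysis of false nearest neighbors by \'Spiewak \cite{spiewak}, which places the selected $m$ between the dimension of the invariant measure and $d+1$ for rapidly mixing systems. The second is that the stability theory of Eftekhari \emph{et al.} \cite{eft} treats a fixed delay, while the results of Ng and Kutz \cite{ng} on unequal delays treat linear systems. The third is that the noise amplification framework of Casdagli \emph{et al.} \cite{casdagli} evaluates a given reconstruction, but does not say how many delays the best one needs. To our knowledge, no earlier result determines that number for noisy multiscale chaos, or proves that every fixed delay needs unboundedly more. We do both here for superposed signals. The construction uses short bursts of measurements. Bursts have been used to sample multiscale systems \cite{champion}, and the idea of reading a slow signal as an offset of a chaotic background goes back to Stark and Arumugam \cite{stark}. What is new is the exact count, its optimality among all placements of the delays, and the growth law for a fixed delay.

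Consider $K\ge2$ smooth ($C^\infty$) flows $\varphi^j$ on closed manifolds $M_j$ embedded in Euclidean space. Each preserves a nonatomic probability measure $\mu_j$ with support $A_j$. Each is chaotic in the sense of Kolmogorov: its time-one map has no nontrivial factor of zero entropy. We speak of the \emph{smooth case} when every $\mu_j$ has a smooth positive density on $M_j$, and write $d_j=\dim M_j$. In general $A_j$ may be fractal, and $k_j$ denotes an integer for which the Hausdorff measure $\Hd^{k_j}(A_j)$ is zero. In the smooth case we take $k_j=d_j+1$. The record is
\begin{equation}
y(t)=\sum_{j=1}^K h_j\big(\varphi^j_{t/L_j}z_j\big)+\sigma\xi(t).
\label{model}
\end{equation}
Here the $h_j$ are smooth observables, the $L_j$ are time scales, the state $z=(z_1,\dots,z_K)$ has law $\mu=\prod_j\mu_j$, and the $\xi(t)$ are independent standard Gaussian variables. As in \cite{syc}, \emph{almost all observables} means that each $h_j$ is an arbitrary given smooth function plus a polynomial with coefficient vector $\alpha_j$, for Lebesgue almost every $(\alpha_1,\dots,\alpha_K)$. The degree is any sufficiently large number depending only on the $d_j$ and $k_j$.

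A finite set of delays $T\subset\R$ gives the vector $Y_T=(y(t))_{t\in T}$, whose noise-free part is $\Phi(z)$. Write $\mse(V|W)=\E|V-\E[V|W]|^2$, and let $\gamma_\sigma$ be the Gaussian density with covariance $\sigma^2I$. Our measure of error is the conditional variance
\[
\Err(T)=\mse(z|Y_T),
\]
in the spirit of \cite{casdagli}. It has a direct nearest neighbor meaning, by a variant of the argument of Cover and Hart \cite{cover}. Take a library of $\nu$ noisy delay vectors from one typical orbit, at equally spaced base times and with disjoint windows. Let $z'$ be the state at the base time of the vector nearest to an independent query $Y_T$.

\begin{lemma}\label{nn}
For $\sigma>0$ and continuous $f$, $\E|f(z)-f(z')|^2\to2\,\mse(f(z)|Y_T)$ as $\nu\to\infty$.
\end{lemma}

\emph{Proof.} Fix the library states $z^{(i)}$ and the value $w$ of the query, and put $\omega_i=\gamma_\sigma(w-\Phi(z^{(i)}))$. The distances $r_i$ from $w$ to the library vectors are independent. Their hazard rates are $c\,\omega_ir^{m-1}[1+O(r)]$ for small $r$, uniformly in $i$, where $m=|T|$. The probability that vector $i$ is nearest and $r_i\le r_0$ is the integral over $[0,r_0]$ of its hazard rate times $\Pr(\min_lr_l>r)$. It therefore equals $a\,\omega_i[1+O(r_0)]$, with $a$ independent of $i$. Also $\Pr(\min_lr_l>r_0)\to0$. Hence the law of $z'$ is asymptotic to the empirical measure with weights proportional to $\omega_i$. Kolmogorov flows are mixing, so by the ergodic theorem this measure converges weakly to the law of $z$ given $Y_T=w$. Thus $z$ and $z'$ become conditionally independent with the same law, and bounded convergence gives the claim. \finish

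In particular, $\Err$ tends to zero exactly when, for every $\rho>0$, the limiting fraction of false neighbors with $|z-z'|>\rho$ does. We consider a sequence of time scales, indexed by an integer $n$ that is usually suppressed, with $L_{j+1}/L_j\to\infty$ for every $j$. Put $\Lambda=L_K/L_1$. A sequence of delay sets \emph{resolves the state} if
\[
\lim_{\sigma\to0}\ \limsup_{n\to\infty}\ \Err(T)=0 .
\]
It has an \emph{error floor} if there is $e>0$ such that $\limsup_n\Err(T)\ge e$ for every $\sigma>0$.

Two procedures will be compared. The standard one uses $T=\{0,\tau,\dots,(m-1)\tau\}$, with $\tau\ne0$ of either sign. The one proposed here has the following steps. (i) For each $j$, choose a finite set $\Theta_j\subset(-\infty,0]$ containing $0$. (ii) Starting from $\{0\}$, perform one cycle per time scale, in which the whole current set is copied at each displacement in $L_j\Theta_j$. The result is the \emph{product set}
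\[
T_\times=L_1\Theta_1+\dots+L_K\Theta_K .
\]
(iii) Form a finite list of candidate sets in $(-\infty,0]$, of size bounded independently of $n$. The list contains $T_\times$ and may contain the output of any other method. (iv) For each $j$, choose a set $H_j$ of $k_j$ positive numbers. For each candidate compute
\[
\mathcal N(T)=\sum_j\sum_{\theta\in H_j}\lim_{\nu\to\infty}\E\big[y(L_j\theta)-y'(L_j\theta)\big]^2,
\]
where $y'$ is the record that follows the nearest neighbor, and the library windows are taken to include these forecast times. This measure involves only the noisy record. (v) Select a minimizer $\widehat T$ of $\mathcal N$. The sets $\Theta_j$ and $H_j$ do not depend on $n$.

\begin{theorem}[Different delays]\label{diff}
The following hold for almost all observables.

(a) In the smooth case, $T_\times$ resolves the state if $|\Theta_j|=d_j+1$ for all $j$. It then has
\[
m_*=(d_1+1)(d_2+1)\cdots(d_K+1)
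\]
elements.

(b) In the smooth case, every sequence of subsets of $\R$ with fewer than $m_*$ elements has an error floor. The exceptional set of observables does not depend on the sequence.

(c) In general, $T_\times$ resolves the state if $|\Theta_j|=k_j+1$ for $j<K$ and $|\Theta_K|=k_K$.
\end{theorem}

\begin{theorem}[Fixed delay]\label{fixed}
Let $T=\{0,\tau,\dots,(m-1)\tau\}$, where $\tau$ and $m$ may depend on $n$ and $\sigma$.

(a) Put $p=d_K$ in the smooth case and $p=1$ in general. For all smooth observables there is $e_0>0$ with the following property. For every $\sigma>0$, if $m=o(\Lambda^{2p/(2p+1)})$, then $\liminf_n\Err(T)\ge e_0$.

(b) In the smooth case with $K=2$, suppose that the autocovariances of smooth functions under $\varphi^1$ are absolutely summable over the multiples of some $u>0$. For almost all observables, $T$ resolves the state if $\tau=uL_1$ and $m/\Lambda^{2d_2/(2d_2+1)}\to\infty$.
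\end{theorem}

\begin{theorem}[Selection]\label{select}
If $T_\times$ is as in Theorem~\ref{diff}(a) or (c), then $\widehat T$ resolves the state for almost all observables.
\end{theorem}

As a case study, take two copies of the Lorenz system \cite{lorenz} with the classical parameters $10$, $28$, $8/3$, running at different speeds. Changing the vector field outside a trapping region gives a smooth flow on a three-sphere. The attractor exists \cite{tucker}, and its physical measure is Bernoulli \cite{lmp}, hence Kolmogorov. The attractor has zero volume because the flow contracts volume, so $k_1=k_2=3$. Fix $u>0$. For almost all polynomial perturbations of the two $x$ coordinates, however small, the twelve delays
\[
-u(iL_1+i'L_2),\qquad 0\le i\le3,\quad 0\le i'\le2,
\]
resolve the state. No fixed delay does so with $o(\Lambda^{2/3})$ coordinates. A smooth example is given by two geodesic flows on closed surfaces of negative curvature, which are Bernoulli \cite{ow} and mix exponentially \cite{liverani}. There $d_1=d_2=3$, the optimal number of different delays is $16$, and the threshold for a fixed delay is $\Lambda^{6/7}$.

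The proofs need four preparations. The first concerns long delays. When only one flow is involved we drop the index $j$. Let $W^s(x)$ be the set of points whose forward orbits approach that of $x$ exponentially fast. Ledrappier and Young \cite[Theorem B]{ly} proved that, for a $C^2$ diffeomorphism of a compact manifold with an invariant probability measure, the measurable unions of the sets $W^s(x)$ form the Pinsker $\sigma$-algebra modulo null sets. For a Kolmogorov flow they therefore have measure $0$ or $1$. The next lemma is the Hopf argument in the form used by Coud\`ene \cite{coudene}.

\begin{lemma}\label{hopf}
Let $G_n$ be uniformly bounded Borel functions with $G_n(x)-G_n(x')\to0$ whenever $x'\in W^s(x)$. Then $G_n-\int G_n\,d\mu\to0$ weakly in $L^2(\mu)$.
\end{lemma}

\emph{Proof.} Let $G$ be the weak limit of a subsequence. By Mazur's lemma, convex combinations of later and later terms converge to $G$ in $L^2$, and we may assume that they converge almost everywhere. Their pointwise upper limit is a version of $G$ that is constant on every $W^s(x)$. So $G$ is almost everywhere constant, and the constant is the limit of $\int G_n\,d\mu$ along the subsequence. \finish

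Suppose that the gaps between times $s_0<\dots<s_r$ tend to infinity. Apply the lemma to $\prod_{i\ge1}f_i\circ\varphi_{s_i-s_0}$, with $f_i$ continuous, and use induction on $r$. This shows that the points $\varphi_{s_i}x$ become independent in law. In particular the flow is mixing. It follows that the periodic points, equilibria included, form a null set, as does every single orbit.

The second preparation is a limit model for a bounded number of delays $t_1,\dots,t_m$. Add an unmeasured index $0$ with $t_0=0$. Pass to a subsequence along which every ratio $(t_i-t_{i'})/L_j$ converges in $[-\infty,\infty]$. A \emph{$j$-cluster} is a maximal set of indices for which these limits are finite at scale $L_j$. Single measured indices are called $0$-clusters. The $(j-1)$-clusters inside a $j$-cluster $v$ are its \emph{children}.

Choose a reference time $t_v$ among the times of $v$, taking $t_0$ if $0\in v$. Each child $w$ has an \emph{offset} $\theta_w=\lim(t_i-t_v)/L_j$, which is the same for all $i\in w$. Attach to the $j$-clusters, for all $j\ge1$, independent variables $x_v$ of law $\mu_j$. Put $U_w=0\in\R$ for a $0$-cluster, and define recursively
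\begin{equation}
U_v=\big(U_w+h_j(\varphi^j_{\theta_w}x_v)\one\big)_{w\text{ child of }v},
\label{tree}
\end{equation}
where $\one=(1,\dots,1)$. Thus $U_v$ has one entry for each measured index of $v$. Let $U$ collect the $U_v$ of all $K$-clusters, and let $x_*$ collect the $K$ variables $x_v$ with $0\in v$.

The points $\varphi^j_{t_v/L_j}z_j$ become independent, so $(z,\Phi(z))$ converges in law to $(x_*,U)$. For bounded $V,W$ and independent noise $\xi$,
\begin{equation}
\mse(V|W+\sigma\xi)=\E|V|^2-\!\int\!\frac{|\E\,V\gamma_\sigma(w-W)|^2}{\E\,\gamma_\sigma(w-W)}\,dw .
\label{formula}
\end{equation}
By dominated convergence, this is continuous under convergence in law of uniformly bounded pairs. Hence, along the subsequence,
\begin{equation}
\Err(T)\to\mse(x_*|U+\sigma\xi)\ge\mse(x_*|U).
\label{limit}
\end{equation}
If $x_*$ is almost surely a Borel function of $U$, the limit in (\ref{limit}) tends to zero with $\sigma$. To see this, approximate that function in mean square by a Lipschitz one.

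The third preparation concerns typical observables, and follows the perturbation method of \cite{syc,bgs}. Polynomials of degree less than $q(r+1)$ realize arbitrary $r$-jets at any $q$ distinct points. For a finite set $\Theta$, let $g(x)=(h(\varphi_\theta x))_{\theta\in\Theta}$. If $0\in\Theta$, let $\delta g=(g_\theta-g_0)_{\theta\ne0}$, and use the same notation for any vector indexed by $\Theta$.

\begin{lemma}\label{generic}
(a) Let $F(\alpha,x')\in\R^k$ be affine in $\alpha$ and smooth in $x'$. Let $A'\subset M$ be $\sigma$-compact with $\Hd^k(A')=0$, and suppose that $F(\cdot,x')$ is onto for each $x'\in A'$. Then, for almost every $\alpha$, $F(\alpha,\cdot)$ has no zero in $A'$.

(b) If $x$ is not periodic and $x'\ne x$, the affine map $\alpha\mapsto g(x')-g(x)$ is onto. Hence so is $\alpha\mapsto\delta g(x')-\delta g(x)$.

(c) In the smooth case, given $\Theta\ni0$ with $|\Theta|=d+1$, the critical set of $\delta g$ is null for almost every $\alpha$.

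(d) In the smooth case, for almost every $\alpha$, the critical set of $g$ is null for all $\Theta$ with $|\Theta|=d$ simultaneously.
\end{lemma}

\emph{Proof.} (a) Split $A'$ into countably many pieces, on each of which a fixed $k\times k$ minor of the linear part of $F$ is bounded away from zero. Fix the coordinates of $\alpha$ outside that minor. On the piece, $F=0$ expresses the other $k$ coordinates as a Lipschitz function of $x'$, whose image is Lebesgue null. Apply Fubini's theorem.

(b) We need the functionals $h\mapsto h(\varphi_\theta x')-h(\varphi_\theta x)$ to be linearly independent. This is clear if $x'$ is off the orbit of $x$. If $x'=\varphi_sx$, then in any nontrivial combination the evaluation at the earliest time that occurs cannot cancel.

(c) At a nonperiodic $x$, the Jacobian determinant is a nonzero polynomial in $\alpha$. Apply Fubini's theorem.

(d) Fix $d+1$ nonperiodic points on different orbits. The map sending $(\alpha,\Theta)$ to the $d+1$ Jacobian matrices of $g$ at these points is a submersion, because $\alpha$ prescribes $dh$ freely at the $d(d+1)$ distinct points involved. Singular matrices form a finite union of submanifolds of positive codimension. So the pairs $(\alpha,\Theta)$ for which all the matrices are singular form a finite union of submanifolds of codimension at least $d+1$. Since $\Theta$ has only $d$ parameters, their projection to $\alpha$ is null. By Fubini's theorem, for almost every $\alpha$, the $(d+1)$-tuples of points that are all critical for some $\Theta$ form a null set. A single critical set of positive measure would contradict this. \finish

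The last preparation shows that $d$ numbers cannot identify a point of a closed $d$-manifold, even when its position is approximately known. A \emph{twin} of a map $\Psi$ is a diffeomorphism $\psi$ from an open ball $B$ onto an open set disjoint from $B$, such that $\Psi\circ\psi=\Psi$.

\begin{lemma}\label{twin}
Every smooth map $\Psi$ from a closed $d$-manifold $M$ to $\R^d$ has a twin. If the critical set of $\Psi$ is null, then $B\cup\psi(B)$ can be taken to have arbitrarily small diameter.
\end{lemma}

\emph{Proof.} If $\Psi$ has no regular point, its rank is constant and less than $d$ on some open set. A translation along the fibers, in the coordinates of the rank theorem, is then a twin. Otherwise Sard's theorem gives a regular value in $\Psi(M)$. It has an even number of preimages, since $\Psi$ is not onto. The local inverses at two of them give a twin.

Now let the critical set $Z$ be null. The compact set $\Psi(M)$ has interior points, so its boundary has positive $\Hd^{d-1}$ measure. Fibers over boundary points lie in $Z$. Eilenberg's inequality \cite[2.10.25]{federer} gives
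\[
\int^*\Hd^1\big(Z\cap\Psi^{-1}(b)\big)\,d\Hd^{d-1}(b)\le C\,\Hd^d(Z)=0 .
\]
Hence some boundary point $b$ has a fiber of zero length. The distances from one point of this fiber to the others form a null set. So that point is the center of an arbitrarily small ball $O$ whose boundary misses the fiber.

Choose a ball $W$ around $b$ that misses $\Psi(\partial O)$. The restriction of $\Psi$ to $O\cap\Psi^{-1}(W)$ is a proper map to $W$. Its degree modulo two is zero, because $W\not\subset\Psi(M)$. Its domain is open and nonempty, so it contains regular points, and its image contains a regular value. That value has at least two preimages in $O$, which give the twin. \finish

\emph{Proof of Theorem~\ref{diff}(a).} For $T_\times$, the children of every $j$-cluster are indexed by their offsets $\theta\in\Theta_j$. Write (\ref{tree}) as
\[
U^{(j)}=\big(U^{(j-1)}_\theta+g_\theta(x)\one\big)_{\theta\in\Theta_j}.
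\]
The $U^{(j-1)}_\theta$ are independent copies of $U^{(j-1)}$, and they are independent of the top variable $x$. Let $S_j$ be the compact set of values of $U^{(j)}$ as all variables range over their supports. Define the set of undetectable shifts
\[
C_j(a)=\{c\in\R:\ a-c\one\in S_j\}.
\]
Suppose that $U^{(j)}-c\one$ is produced by a configuration with top variable $x'$. Comparing blocks gives
\begin{equation}
g(x')-g(x)+c\one\in\Sigma:=\prod_{\theta\in\Theta_j}C_{j-1}\big(U^{(j-1)}_\theta\big).
\label{shift}
\end{equation}
The set $\Sigma$ depends neither on $x$ nor on $\alpha_j$.

We first show by induction that $C_j(U^{(j)})$ is almost surely finite. Initially $C_0(U^{(0)})=\{0\}$. If $\Sigma$ is finite, then (\ref{shift}) requires $\delta g(x')=\delta g(x)+\delta s$ for one of finitely many $s\in\Sigma$. By Lemma~\ref{generic}(c), $\delta g(x)$ has an absolutely continuous law. By Sard's theorem, each right side is then almost surely a regular value of $\delta g$. Since $M_j$ is compact, there are finitely many solutions $x'$. Each pair $(s,x')$ determines $c$, which completes the induction.

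Next put $c=0$. Fix the lower level observables and variables, with $\Sigma$ finite, and fix a nonperiodic $x$. Apply Lemma~\ref{generic}(a,b) with $k=d_j+1$ and $A'=M_j\setminus\{x\}$. For almost every $\alpha_j$, none of the equations $g(x')-g(x)=s$, $s\in\Sigma$, has a solution $x'\ne x$. The event that two configurations with different top variables give the same $U^{(j)}$ is $\sigma$-compact in the coefficients and the first configuration. Fubini's theorem therefore applies. For almost all observables, $U^{(j)}$ almost surely determines $x$, by a Borel rule.

Starting at $j=K$, recover the top variable and subtract $g_0(x)\one$ from the block $\theta=0$. This leaves a copy of $U^{(K-1)}$, and the step can be repeated. All of $x_*$ is recovered, and (\ref{limit}) finishes the proof. \finish

\emph{Proof of Theorem~\ref{diff}(c).} Now $C_j(U^{(j)})=\{0\}$ almost surely for $j<K$. Indeed, if $\Sigma=\{0\}$, then (\ref{shift}) gives the $k_j$ equations $\delta g(x')=\delta g(x)$. Lemma~\ref{generic}(a,b), with $A'=A_j\setminus\{x\}$, and Fubini's theorem force $x'=x$, and then $c=0$. At level $K$ we only need $c=0$, and the $k_K$ equations $g(x')=g(x)$ force $x'=x$. Conclude as before. \finish

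\emph{Proof of Theorem~\ref{diff}(b).} Take observables that satisfy Lemma~\ref{generic}(d), and pass to a subsequence with a constant number of delays and a limit model. Say that two measures \emph{overlap} if they are not mutually singular. Call a cluster $v$ \emph{absorbing} if there is $c_v>0$ such that the laws of $U_v$ and $U_v+c\one$ overlap whenever $|c|<c_v$. Otherwise call it \emph{rigid}. A $0$-cluster is rigid, and a cluster with no measured index is absorbing.

Fix a $j$-cluster $v$. For a vector $a$ indexed by its children, let $Q_a$ be the law of $(U_w+a_w\one)_w$. Given $x_v=x$, the law of $U_v$ is $Q_{a(x)}$, where $a_w(x)=h_j(\varphi^j_{\theta_w}x)$. We use two observations. First, $Q_a$ and $Q_{a'}$ overlap if $a_w=a'_w$ at the rigid children and $|a_w-a'_w|<c_w$ at the absorbing ones. This holds because both are finite products whose corresponding factors overlap. Second, let $\psi$ be a diffeomorphism defined on a ball $B$, and suppose that $Q_{a(x)+c\one}$ and $Q_{a(\psi x)}$ overlap for every $x\in B$. Then
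\begin{equation}
\int_BQ_{a(x)+c\one}\,d\mu_j\quad\text{and}\quad\int_{\psi(B)}Q_{a(x)}\,d\mu_j
\label{mix}
\end{equation}
overlap. Indeed, $\psi$ preserves null sets, so a set separating the two mixtures would separate their components for almost every $x\in B$.

Suppose that the rigid children of $v$ occupy at most $d_j$ distinct offsets. Enlarge these to a set $\Theta$ of exactly $d_j$ numbers. The corresponding map $g$ is a diffeomorphism near some point. For small $c$, the map $\psi_c=g^{-1}\circ(g+c\one)$ is defined on a fixed ball $B$, and it tends uniformly to the identity as $c\to0$. The vector $a(\psi_cx)-a(x)-c\one$ vanishes at the rigid children and is uniformly small at the others. So the measures (\ref{mix}) overlap. They are dominated by the laws of $U_v+c\one$ and $U_v$, respectively, and hence $v$ is absorbing.

A rigid $j$-cluster must therefore have rigid children at $d_j+1$ or more distinct offsets. By induction it contains at least $\prod_{l\le j}(d_l+1)$ measured indices.

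If $m<m_*$, the $K$-cluster $v$ containing $0$ thus has at most $d_K$ rigid children. Form $g$ from their offsets as above. By Lemma~\ref{twin}, $g$ has a twin $\psi$ that moves points so little that $|a_w(\psi x)-a_w(x)|<c_w$ at every absorbing child. By (\ref{mix}) with $c=0$, the laws of $U_v$ given $x_v\in B$ and given $x_v\in\psi(B)$ overlap. The other $K$-clusters are independent of $(x_v,U_v)$. Since $B$ and $\psi(B)$ are disjoint and have positive measure, $x_v$ is not almost surely a function of $U$. So $e=\mse(x_*|U)>0$, and (\ref{limit}) gives the floor. \finish

\emph{Proof of Theorem~\ref{fixed}(a).} Let $X$ be the vector field of $\varphi^K$, and put $J_p=(h_K,Xh_K,\dots,X^{p-1}h_K)$. Define
\[
e_0=\min\big\{\mse(z_1|h_1(z_1)),\ \mse(z_K|J_p(z_K))\big\}.
\]
We check that $e_0>0$. For any of our flows, with vector field $X$ and observable $h$, invariance gives $\int f(h)\,Xh\,d\mu=0$ for all continuous $f$. So $\E[Xh|h]=0$. If $h$ determined the state, then $Xh$ would vanish almost everywhere, and $h$ would be constant by ergodicity. This is impossible because $\mu$ is nonatomic. In the smooth case $J_{d_K}$ has a twin by Lemma~\ref{twin}, so it does not determine the state either.

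Fix $\sigma>0$. After passing to subsequences and reversing time if necessary, we may assume that $u=\tau/L_1$ is positive and either stays bounded or tends to infinity. We use the fact that Gaussian laws with covariance $\sigma^2I$ and means $a,a'$ are within $|a-a'|/(2\sigma)$ in total variation.

Suppose that $u$ is bounded. Revealing $z_1,\dots,z_{K-1}$ can only lower the error, and leaves the data $h_K(\varphi^K_{iu/\Lambda}z_K)+\sigma\xi_i$, $0\le i<m$. Replace the signal by its Taylor polynomial of degree $p-1$ in time. This changes the mean vector by $O(m^{1/2}(m/\Lambda)^p)=o(1)$ in Euclidean norm, and so changes the optimal error by $o(1)$. The new data depend on $z_K$ only through $J_p(z_K)$. Hence $\liminf\Err\ge e_0$.

Suppose that $u\to\infty$. Reveal $z_2,\dots,z_K$, and write $x=z_1$. The remaining data are $w_i=h(\varphi_{iu}x)+\sigma\xi_i$. Let $f_n(w_0,\dots,w_{m-1})$ be the conditional mean of $x$, which is uniformly bounded. Let $G_n(w,x)$ be the average of $f_n(w,w_1,\dots,w_{m-1})$ over $\xi_1,\dots,\xi_{m-1}$. For $x'\in W^s(x)$,
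\[
\sum_{i\ge1}|h(\varphi_{iu}x)-h(\varphi_{iu}x')|^2\to0 ,
\]
so $G_n(w,x)-G_n(w,x')\to0$, however large $m$ is. Put $\bar G_n(w)=\int G_n(w,x)\,d\mu$. By Jensen's inequality, the error is at least the integral of
\[
|x-G_n|^2\ge|x-\bar G_n|^2-2(x-\bar G_n)\cdot(G_n-\bar G_n)
\]
against $\gamma_\sigma(w-h(x))\,d\mu(x)\,dw$. The integral of the last term tends to zero, by Lemma~\ref{hopf} for each $w$ and dominated convergence in $w$. The integral of the first term on the right is at least $\mse(x|w_0)\ge\mse(x|h(x))\ge e_0$. \finish

\emph{Proof of Theorem~\ref{fixed}(b).} Put $d=d_2$, and fix $\kappa$ with $2d/(2d+1)<\kappa<1$. Use the first $q=\min\{m,\lfloor\Lambda^\kappa\rfloor\}$ measurements. After subtracting $\int h_1\,d\mu_1$, they equal $h_2(\varphi^2_{iu/\Lambda}z_2)$ plus an independent, centered, stationary sequence with summable covariances.

Fit a polynomial of degree $d$ in $i/q$ by least squares. The normalized Gram matrix tends to an invertible Hilbert matrix, so each coefficient is a sum of the data with weights $O(1/q)$. The $l$th coefficient estimates $(qu/\Lambda)^lX^lh_2(z_2)/l!$, with bias $O((q/\Lambda)^{d+1})$ and standard deviation $O(q^{-1/2})$. The resulting estimate of $X^lh_2(z_2)$ has root mean square error
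\[
O\big((q/\Lambda)^{d+1-l}+\Lambda^lq^{-l-1/2}\big)=o(1),\qquad l\le d .
\]
Thus $J_{d+1}(z_2)$ is recovered in the limit.

If $X(x)\ne0$ and $x'\ne x$, the jets at $x$ and $x'$ can be prescribed independently, so $\alpha_2\mapsto J_{d+1}(x')-J_{d+1}(x)$ is onto. By Lemma~\ref{generic}(a) and Fubini's theorem, $J_{d+1}$ almost surely determines $z_2$ for almost every $\alpha_2$. Subtracting the estimate of $h_2(z_2)$ from the first $d_1+1$ measurements gives, in the limit, $g(z_1)+\sigma\xi$ with $\Theta=\{0,u,\dots,d_1u\}$. By Lemma~\ref{generic}(a,b), $g$ almost surely determines $z_1$ for almost every $\alpha_1$. Approximate both inverses by Lipschitz maps, and let first $n\to\infty$ and then $\sigma\to0$. \finish

\emph{Proof of Theorem~\ref{select}.} Define a Lipschitz map $V$, independent of $n$, with components
\[
V_{j,\theta}(z)=h_j(\varphi^j_\theta z_j)+\sum_{l>j}h_l(z_l),\qquad\theta\in H_j .
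\]
By Lemma~\ref{generic}(a,b), for almost all observables the components with $j=K$ almost surely determine $z_K$. Those with $j=K-1$ then determine $z_{K-1}$, and so on. Thus $z$ is almost surely a function of $V(z)$.

The noise at the forecast times is independent of the choice of neighbor. Lemma~\ref{nn} therefore gives $\mathcal N(T)=2\sum_{j,\theta}\mse(y(L_j\theta)|Y_T)$. Moreover, $y(L_j\theta)$ is the sum of $V_{j,\theta}(z)$, the components $l<j$, the noise, and a uniformly vanishing term. For $l<j$, the distance from $L_j\theta$ to $T\cup\{0\}$ is much larger than $L_l$. In any limit model these faster components are consequently independent of each other and of $(x_*,U)$. By (\ref{formula}),
\begin{align*}
\tfrac12\mathcal N(T)={}&\mse(V|Y_T)\\
&+\sum_jk_j\Big[\sigma^2+\sum_{l<j}\mathrm{Var}_{\mu_l}h_l\Big]+o(1).
\end{align*}
This holds uniformly over the candidates, because every sequence of candidates has a subsequence with a limit model. Since $\widehat T$ minimizes $\mathcal N$,
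\[
\mse(V|Y_{\widehat T})\le\mathrm{Lip}(V)^2\,\Err(T_\times)+o(1).
\]
Given $\epsilon>0$, choose a Lipschitz $f$ with $\E|z-f(V)|^2<\epsilon$. Then
\[
\Err(\widehat T)\le2\epsilon+2\,\mathrm{Lip}(f)^2\,\mse(V|Y_{\widehat T}).
\]
Let $n\to\infty$, then $\sigma\to0$, then $\epsilon\to0$, and use Theorem~\ref{diff}. \finish

Three conclusions follow. The first is that noise and scale separation turn a sum of dimensions into a product. At fixed time scales and without noise, $d_1+\dots+d_K+1$ delays recover almost every state. This is the count of \cite{bgs}, and for sums of observables it follows from Lemma~\ref{generic}(a,b) on the product manifold. With noise, the fast state is forgotten between bursts, and each new reading of a slow variable costs a complete burst.

The second is that the nested pattern is forced in the smooth case. The proof of Theorem~\ref{diff}(b) shows that, in every limit of a resolving sequence with $m_*$ delays, the measurements form one $K$-cluster, and each $j$-cluster has exactly $d_j+1$ children that contain measurements. This constrains the output of any selection method. The delays $8$, $67$, $75$ reported for a two-frequency signal \cite{pecora,uzal} form, with $0$, the product set $\{0,8\}+\{0,67\}$, although quasiperiodic signals lie outside our hypotheses.

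The third is that a selection measure should look ahead on every time scale. The measure of \cite{ga} looks one sampling step ahead. In the limit considered here, a forecast over such a time involves the slower states only through the single number $\sum_{l>1}h_l(z_l)$.

The results have definite limits. The components must be independent and added together. The statements are asymptotic, with the length of the record taken to infinity first, and they give no finite sample bounds. The floor in Theorem~\ref{diff}(b) depends on the sequence of delay sets, so the theorem does not cover sets that are retuned for each $\sigma$. Theorem~\ref{fixed} does allow retuning, and concerns the state at one end of the delay window. For fractal attractors we do not know whether the count in Theorem~\ref{diff}(c) is minimal.

In summary, for noisy superpositions of chaotic signals, different time delays outperform every fixed delay by a factor that grows without bound with the separation of the time scales. In the smooth case their optimal number is $\prod_j(d_j+1)$. It is attained by an explicit product set, and a nearest neighbor measure computed from the noisy record selects delays that resolve the state.

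\end{document}
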